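# Many revolutions at vanishing energy cost in a chiral soliton model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Syrwid, Kosior and Sacha [Phys. Rev. Research **2**, 032038] found that the mean-field ground state of the chiral soliton model is at rest. They later argued that a bright soliton formed from the ground state of $N$ bosons decays within its first revolution. We determine, with proofs and in the full $N$-body theory, what happens when the soliton is selected by a weak static potential of strength $\lambda$ which is then removed. The soliton rotates with angular velocity $\kappa\lambda$, where $\kappa$ is generically nonzero, and the number of revolutions has a threshold at $\lambda\sim N^{-2/3}$. For $N^{-2/3}\ll\lambda\ll N^{-1/2}$ this number diverges and the condensate fraction tends to one, while the *total* energy above the ground state tends to zero. The same holds in Wilczek's model with contact interactions. The period diverges with $N$, and we show that this is unavoidable.

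## I. Introduction

Wilczek suggested that attractive bosons on a ring threaded by a flux form a soliton which circulates in the state of lowest energy [1]. For $N\to\infty$ such motion was ruled out, both in his model and in a broad class of systems [2–4]. Öhberg and Wright tried to evade these results [5] with a density-dependent gauge potential [6], an ingredient since realized with cold atoms [7]. Syrwid, Kosior and Sacha then computed the travelling mean-field solitons of this chiral model and found the lowest energy at zero velocity [8].

The debate moved on to finite $N$ [9]. Simulations and a wave-packet estimate in Ref. [10] indicate that in Wilczek's model a soliton created by detecting a particle has speed $O(1/N)$ and does not survive one revolution. Simulations of a chiral model with $N=2,3$ show several revolutions after an imprecise detection, which leaves the remaining particles in an excited state [11]. More recent proposals concern persistent currents in self-bound ground states [12] and energy minima at fixed conserved charges [13]. To our knowledge, it has remained open whether a macroscopic soliton can complete many revolutions at negligible energy cost.

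Here we show that it can. We break the symmetry in the standard way, by taking the ground state in a weak static potential and switching the potential off. Theorem 1 extends the conclusion of Ref. [8] to all parameters, all $N$ and all states of low energy. Theorem 2, the main result, gives the velocity and the lifetime of the released soliton.

Several ingredients have precedents. Mean-field drifts of expanding or perturbed chiral condensates were noticed in Refs. [6,14], and centre-of-mass spreading after weak pinning is familiar [15]. Theorem 1 is an argument of Bloch's type [16]. We also use the counting of excited particles [17], the collective coordinate of modulation theory [18] and the IMS localization formula [19].

We begin with Wilczek's model, where the mechanism is easiest to see.

## II. Wilczek model

We use the units of Ref. [8], with $p=-i\partial_\theta$ on a ring of length $2\pi$ and $\|\psi\|=1$. The mean-field energy per particle is

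$$h_W[\psi]=\int\Big(|(p-\alpha)\psi|^2+\frac g2|\psi|^4\Big)d\theta .\tag{1}$$

An integer can be removed from $\alpha$ by a gauge transformation. We assume throughout that

$$|\alpha|<\tfrac12,\qquad g<-\pi(1-4\alpha^2),\tag{2}$$

which is the whole soliton phase [8,20,21] apart from half-integer flux.

The elliptic solutions are known [20], but we also need uniqueness and nondegeneracy. For $\tau>0$ put

$$\Theta(s)=\sum_{n\in\mathbb Z+1/2}e^{sn-\tau n^2},\qquad m=\partial_s\ln\Theta,\qquad V=\partial_s^2\ln\Theta .$$

For real $s$, $m$ and $V$ are the mean and variance of a discrete Gaussian distribution.

**Lemma 1.** *The minimizer of $h_W$ is unique up to phase and translation. Its Hessian is positive definite in $H^1$ transversally to these symmetries. The first Fourier coefficient of its density has modulus*

$$z=\frac{1}{2V\sinh\tau},\qquad\text{where}\quad m(s)=\alpha,\quad V(s)=\frac{|g|}{4\pi}.\tag{3}$$

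*Proof.* A minimizer exists by compactness, and it has no zeros. Indeed, for $\alpha=0$ its modulus is a nonnegative solution of the Euler–Lagrange equation. For $\alpha\neq0$ a zero would make $e^{-i\alpha\theta}\psi$ real up to a constant phase, contradicting $e^{2\pi i\alpha}\notin\mathbb R$.

Write $\psi=\sqrt\rho\,e^{i\vartheta}$, as in Ref. [21]. Winding number zero is optimal, and then

$$h_W=\int\Big[(\sqrt\rho)'^2+\frac g2\rho^2\Big]+\frac{4\pi^2\alpha^2}{\int\rho^{-1}}+\int\rho\Big(\vartheta'-\alpha+\frac c\rho\Big)^2,\qquad c=\frac{2\pi\alpha}{\int\rho^{-1}} .$$

The last term fixes $\vartheta'$ nondegenerately. The density is not uniform, since $\rho=(1+\epsilon\cos\theta)/2\pi$ changes the energy by $\epsilon^2(g+\pi-4\pi\alpha^2)/8\pi<0$ to leading order. Its least period is $2\pi$, since stretching a shorter period lowers the gradient term and preserves the others.

The Euler–Lagrange equation for $y=|g|\rho/2$ integrates to

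$$y'^2=-4(y-y_1)(y-y_2)(y-y_3),\qquad 4y_1y_2y_3=-g^2c^2,$$

with $y_1>y_2>0\ge y_3$. Hence $y$ is a constant minus a shifted Weierstrass function, with periods $2\pi$ and $2i\tau$ for some $\tau>0$. The function $V$ is a constant minus the Weierstrass function with periods $2\tau,2\pi i$ and pole at $i\pi$ [22]. After a translation and normalization,

$$y(\theta)=\frac{|g|}{4\pi}-V(\tau+i\theta-i\pi)=\frac{|g|}{4\pi}+\sum_{k\ge1}\frac{k\cos k\theta}{\sinh k\tau}.$$

Here $y_2=|g|/4\pi-V(\tau)$ and $y_3=|g|/4\pi-V(0)$. So $V(s)=|g|/4\pi$ for one $s\in[0,\tau)$, and the differential equation gives $V'(s)=-|gc|$.

For $s>0$, comparing poles and the value at $x=i\pi$ gives

$$\frac{V'(s)}{V(s)-V(x)}=m(x+s+i\pi)-m(x-s+i\pi)-2m(s).$$

Average this over a period of the line $\operatorname{Re}x=\tau$. The first two terms on the right cancel, because $m$ has no poles in $0<\operatorname{Re}x<2\tau$. Thus $2\pi|\alpha|=|c|\int\rho^{-1}=2\pi m(s)$, which also holds for $s=0$. Giving $s$ the sign of $\alpha$ yields Eq. (3).

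The function $\ln\Theta$ has a positive definite Hessian in $(s,\tau)$, and its gradient is $(m,-V-m^2)$. Therefore $(\alpha,g)$ determines $(s,\tau)$ uniquely and analytically.

A zero mode $\delta\rho$ of the Hessian solves the linearized equation. It is therefore tangent to the family of all elliptic solutions, whose local coordinates are the shift, the real period, the mean and $\tau$. Periodicity and normalization fix the period and the mean. If $\alpha\ne0$, then $\delta m=\delta V=0$, so $\delta\tau=0$. If $\alpha=0$, then $\delta(c^2)=0$ gives $\delta y_3=0$. Since $\partial_\tau V(0)=-\operatorname{Var}(n^2)\ne0$, again $\delta\tau=0$. Thus $\delta\rho\propto\rho'$. The Hessian is nonnegative and is a compact perturbation of a coercive form, so the lemma follows. ∎

Let $\mu_3,\mu_4$ be the central moments of the discrete Gaussian, and let $\Delta=V(\mu_4-V^2)-\mu_3^2>0$. Differentiating the conditions in Eq. (3) gives $d\tau=(\mu_3\,d\alpha-V\,dV)/\Delta$, so

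$$\partial_\alpha\ln z=-\frac{\mu_3\coth\tau}{\Delta},\qquad \partial_V\ln z=\frac{V\coth\tau}{\Delta}-\frac1V .\tag{4}$$

Note that $|\mu_3|=|V'(s)|=|gc|$ vanishes only for $\alpha=0$.

In a frame moving with velocity $u$, the flux is $\alpha+u/2$. The contrast $z(u)$ of a travelling soliton therefore has a nonzero slope $z'$ at $u=0$ whenever $\alpha\neq0$.

This suggests the following picture, which is heuristic and is not used in the proofs. In the potential $-\lambda\cos\theta$, a soliton with position $X$ and angular momentum $NIv$ has energy

$$\tfrac12NIv^2-\lambda N(z+z'v)\cos X .$$

The minimum lies at $v=\lambda z'/I$. The trapped soliton is at rest, but it stores angular momentum, which becomes motion after release. Its zero-point width is $\xi\sim(\lambda N^2)^{-1/4}$, so it spreads in a time $N\xi$. By then it has turned through an angle of order $\lambda N\xi=(\lambda^3N^2)^{1/4}$.

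## III. Chiral soliton model

### A. Hamiltonian and results

Let $\hat\rho=N^{-1}\sum_j\delta(\theta-\theta_j)$. On bosonic wave functions consider the quadratic form

$$H=\sum_j(p_j-A_j)^2+\frac g{N-1}\sum_{i<j}\delta(\theta_i-\theta_j),\qquad A_j=\alpha_0+a\,(w*\hat\rho)(\theta_j).\tag{5}$$

Here $w$ is any fixed real even trigonometric polynomial with $\int w=1$. It smears the gauge potential, whose square would otherwise be undefined.

For $a=0$, Eq. (5) is the model of Ref. [10]. The mean-field energy $h$ is Eq. (1) with $\alpha$ replaced by $\alpha_0+a\,w*|\psi|^2$. For $w\to\delta$ and $\alpha_0=q/2$ it is the laboratory energy of Ref. [8], up to a constant.

We write $E_0$ for the ground-state energy, $P=\sum_jp_j$ for the total momentum, and $Z=N^{-1}\sum_je^{i\theta_j}$.

**Theorem 1.** *Let the parameters be arbitrary, and let a state have energy $E_0+W$. For every smooth real function $f$ on the ring,*

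$$\Big|\frac d{dt}\Big\langle\int f\hat\rho\Big\rangle\Big|\le2\|f'\|_\infty\sqrt{W/N}.$$

*In particular, a revolution of $\langle Z\rangle$ with $|\langle Z\rangle|\ge z_0$ takes a time of at least $\pi z_0\sqrt{N/W}$.*

*Proof.* With $F=\sum_jf(\theta_j)$, for every real $s$,

$$E_0\le e^{-isF}He^{isF}=H+s\,i[H,F]+s^2\sum_jf'(\theta_j)^2 .$$

Take the expectation value and minimize over $s$. For the last claim use $f=\sin(\theta-\arg\langle Z\rangle)$ at the instant considered. ∎

The same computation with $h[e^{isf}\psi]$ applies to the mean-field equation, including $w=\delta$. Every minimizer therefore has a static density, for all $a$, $g$ and $q$.

From now on $\alpha=\alpha_0+a/2\pi$ and $g$ satisfy Eq. (2). Write $p[\psi]=\langle\psi,p\psi\rangle$ and $Z[\psi]=\int e^{i\theta}|\psi|^2$. For a function $\sigma$ with $\int\sigma=1$, let $\chi_\sigma$ be the zero-mean primitive of $a(w*\sigma-1/2\pi)$. The substitution $\psi=e^{i\chi_\rho}\tilde\psi$, with $\rho=|\psi|^2$, gives

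$$h[\psi]=h_W[\tilde\psi],\qquad p[\psi]=p[\tilde\psi]+a\int\rho\,(w*\rho)-\frac a{2\pi}.\tag{6}$$

By Lemma 1, the minimizers of $h$ form, modulo phase, a nondegenerate circle $\mathcal M$. Its points are the solitons $\phi_X(\theta)=\phi(\theta-X)$, with $Z[\phi_X]=ze^{iX}$. We denote their energy by $e_0$ and their momentum by $p_0$.

The implicit function theorem continues $\phi$ to critical points $\phi^u$ of $h-up$ with $Z[\phi^u]=z(u)>0$. These are the solitons travelling with velocity $u$. Choose phases so that $\eta=\partial_u\phi^u|_{u=0}$ is orthogonal to $\phi$. By elliptic regularity $\phi$ and $\eta$ are smooth, and

$$h''(\eta,\cdot)=dp,\qquad I:=dp(\eta)=h''(\eta,\eta)>0 .\tag{7}$$

The inequality is strict because $dp\neq0$ at a nonuniform state. We define

$$\kappa=z'(0)/I .$$

This coefficient is generically nonzero:

- For $a=0$, Eq. (4) gives $\kappa\ne0$ for every $\alpha\ne0$ and every $g$ in the soliton phase.
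- For $w=\delta$, Eq. (6) turns $h-up$ into $h_W$ with parameters $\alpha+u/2$ and $g-2au$, up to a constant. Hence
$$z'(0)=\tfrac12\partial_\alpha z+\frac a{2\pi}\partial_Vz .$$
For large $|g|$, Poisson summation gives $V=1/2\tau$, $\Delta=2V^3$ and $\mu_3=0$, up to exponentially small terms. Then $z'(0)\simeq8\pi^2a/(3|g|^3)$. By analyticity, for $a\ne0$ the slope vanishes at most at isolated values of $g$.
- By Eq. (6), $z'(0)$ is continuous in $w\in H^{-1}$. A nonzero value at $w=\delta$ thus persists for all kernels close enough to $\delta$.

Below, $\lesssim$ hides constants that depend only on $\alpha_0,a,g,w$.

**Theorem 2.** *Let $N^{-2}\le\lambda\le1$, and let $\Psi$ be a normalized ground state of $H-\lambda\sum_j\cos\theta_j$. Let $\gamma(t)$ be the one-body density matrix of $e^{-iHt}\Psi$, with trace one. Put*

$$\xi=(\lambda N^2)^{-1/4},\qquad t_*=\frac{1}{\sqrt\lambda\,(\xi+\lambda)} .$$

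*(a) The total excess energy $W=\langle\Psi,H\Psi\rangle-E_0$ satisfies*
$$W\lesssim\sqrt\lambda+\lambda\sqrt N+\lambda^2N .$$

*(b) For $0\le t\le t_*$,*
$$1-\langle\phi_{\kappa\lambda t},\gamma(t)\,\phi_{\kappa\lambda t}\rangle\lesssim(t/t_*)^2+\xi+\sqrt\lambda .$$

*(c) If $\lambda\le N^{-1/2}$, then for all $t>0$,*
$$|\langle Z\rangle_t|\lesssim t_*/t+t/N .$$

Take $\kappa\neq0$ and $\lambda=N^{-\nu}$. For $1/2<\nu<2/3$, part (a) gives $W\to0$. By part (b), the system stays asymptotically fully condensed in the rotating soliton for any number of revolutions that is $o(N^{(2-3\nu)/4})$.

Part (c) shows that this exponent is optimal, since the contrast is gone for $t_*\ll t\ll N$. For $2/3<\nu<2$ the contrast disappears while the angle $\kappa\lambda t$ is still $o(1)$.

The proof has three parts. We first control few-body observables with accuracy $1/N$. We then construct a position operator with a simple equation of motion. Finally, we find the momentum distribution of $\Psi$. We may assume that $N$ is large.

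### B. Observables at low energy

For a $k$-body form $B$, let $\|B\|_*$ be its norm as a form on $H^1$ of the $k$-torus. Let $\hat B$ be its average over ordered $k$-tuples of distinct particles. We call $B[\psi]=\langle\psi^{\otimes k},B\psi^{\otimes k}\rangle$ its symbol.

Put $S=(1+p^2)^{1/2}$, $\Pi=|\phi_X\rangle\langle\phi_X|$ and $Q=1-\Pi$, with subscripts labelling particles. For a symmetric vector $\Phi$ define

$$\|\Phi\|_1=\|S_1\Phi\|,\qquad d_X(\Phi)=\|S_1Q_1\Phi\|^2+\frac{\|\Phi\|^2}N,\qquad D=\frac{H-E_0+1}N .$$

The contact interaction is infinitesimally form-bounded by $p^2$, so $\|\Phi\|_1^2/N\lesssim\langle\Phi,D\Phi\rangle$.

**Lemma 2.** *Let $\ell=Q\ell\Pi+\Pi\ell Q$ be the one-body form representing the differential of $B[\cdot]$ at $\phi_X$. Then*

$$\langle\Phi,\hat B\Phi\rangle=B[\phi_X]\,\|\Phi\|^2+\langle\Phi,\hat\ell\,\Phi\rangle+O\big(\|B\|_*d_X(\Phi)\big).$$

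*Proof.* Let $B$ act on particles $1,\dots,k$, and insert $\Pi_i+Q_i$ on both sides. Terms with a $Q$ on each side obey the error bound by the Cauchy–Schwarz inequality. Terms with at most one $Q$ give the displayed expressions, since replacing a spectator $\Pi_i$ by $1$ costs the same error.

There remain terms with at least two $Q$'s on one side, say the left, and none on the other. Write $B\phi_X^{\otimes k}=\sum_iS_i\Xi_i$ with $\|\Xi_i\|\lesssim\|B\|_*$. After relabelling, each term is a sum of expressions $\langle\Phi',T_2\Phi\rangle$. Here $\Phi'$ is $S_1Q_1\Phi$ or $Q_1\Phi$, and $T_2=Q_2T_2$ acts on particles $1,\dots,k$ with norm $\lesssim\|B\|_*$.

By symmetry, $T_2$ can be replaced by the average of its copies $T_j$ over $j\in\{2,k+1,\dots,N\}$. For $j\ne l$,

$$\langle T_j\Phi,T_l\Phi\rangle=\langle T_jQ_l\Phi,T_lQ_j\Phi\rangle .$$

The averaged vector therefore has norm $\lesssim\|B\|_*d_X(\Phi)^{1/2}$, which completes the proof. ∎

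A low-energy state need not be condensed, because $X$ may be uncertain. We resolve $X$ with a fictitious weak measurement of the density.

Fix a large $\Lambda\ge\deg w$. The subscripts $<$ and $>$ denote the Fourier modes $|k|\le\Lambda$ and $|k|>\Lambda$. Let $\sigma$ range over real trigonometric polynomials of degree at most $\Lambda$ with $\int\sigma=1$, and put

$$M_\sigma\propto e^{-N\|\hat\rho_<-\sigma\|^2/4},\qquad\int M_\sigma^2\,d\sigma=1,\qquad X(\sigma)=\arg\int e^{i\theta}\sigma .$$

**Lemma 3.** *For a suitable fixed $\Lambda$, the vectors $\Phi_\sigma=M_\sigma\Phi$ satisfy*

$$\int d_{X(\sigma)}(\Phi_\sigma)\,d\sigma\lesssim\langle\Phi,D\Phi\rangle .$$

*Proof.* Let $\|\Phi\|=1$ and $A_\sigma=\alpha_0+a\,w*\sigma$. Under $M_\sigma^2d\sigma$, the difference $\sigma-\hat\rho_<$ is a centred Gaussian with variance $1/N$ per mode. We have

$$(p_j-A_\sigma(\theta_j))\Phi_\sigma=M_\sigma(p_j-A_j)\Phi+\big[-i\partial_jM_\sigma+(A_j-A_\sigma(\theta_j))M_\sigma\big]\Phi .$$

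In the squared norm, the cross term integrates to zero and the bracket contributes $O(1/N)$. Using also $\|\hat\rho_<\|^2=2\langle\hat\rho_<,\sigma\rangle-\|\sigma\|^2+\|\hat\rho_<-\sigma\|^2$, we obtain

$$\frac{\langle\Phi,H\Phi\rangle}N=\int\langle\Phi_\sigma,(\hat L_\sigma+\hat B_>)\Phi_\sigma\rangle\,d\sigma+O_\Lambda(1/N),\tag{8}$$

where

$$L_\sigma=(p-A_\sigma)^2+g\sigma-\tfrac g2\|\sigma\|^2,\qquad B_>=\tfrac g2\,\delta_>(\theta_1-\theta_2).$$

The function $x\mapsto\int|f(\theta+x,\theta)|^2d\theta$ has $H^1$ norm $\lesssim\|f\|_{H^1}^2$. Hence $\|B_>\|_*\lesssim\|\delta_>\|_{H^{-1}}\lesssim\Lambda^{-1/2}$.

With $\rho=|\psi|^2$, the symbol of the operator in Eq. (8) is

$$h_W[e^{-i\chi_\sigma}\psi]+\tfrac{|g|}2\|\rho_<-\sigma\|^2=:e_0+\varepsilon^2 .$$

Lemma 1, compactness and the bound $h_W[\psi]\ge\frac12\|\psi\|_{H^1}^2-C$ imply that $e^{-i\chi_\sigma}\psi$ lies within $O(\varepsilon)$ in $H^1$ of a minimizer of $h_W$. Let that minimizer be centred at $X'$.

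Then $\|\sigma-(|\phi_{X'}|^2)_<\|\lesssim\varepsilon$. It follows that $|e^{iX(\sigma)}-e^{iX'}|\lesssim\varepsilon$, and that $\chi_\sigma$ is within $O(\varepsilon)$ in $C^1$ of the gauge function of $\phi_{X'}$. Consequently $\varepsilon^2\ge c_0\|SQ\psi\|^2$, where $Q$ is taken at $X(\sigma)$ and $c_0>0$ does not depend on $\Lambda$.

Now apply Lemma 2 to $B_>$ twice. For product states with $N\to\infty$, it gives the one-body inequality

$$L_\sigma+B_>[\phi_{X(\sigma)}]+\ell\ \ge\ e_0+(c_0-C\Lambda^{-1/2})\,QS^2Q .$$

Applied to $\Phi_\sigma$, it then bounds the integrand of Eq. (8) from below by

$$(e_0-C/N)\|\Phi_\sigma\|^2+(c_0-2C\Lambda^{-1/2})\|S_1Q_1\Phi_\sigma\|^2 .$$

Choose $\Lambda$ so that the last coefficient is positive. The trial state $\phi^{\otimes N}$ gives $E_0\le Ne_0+C$, and the lemma follows. ∎

Let $\mathcal A$ be the class of operators

$$O=\sum_lf_l(Z)\hat B_l+R,\qquad \sum_l\|f_l\|_{C^3}\|B_l\|_*<\infty,\qquad|\langle\Phi',R\Phi\rangle|\lesssim\frac{\|\Phi'\|_1\|\Phi\|_1}N .$$

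The functions $f_l$ on the plane and the $k$-body forms $B_l$ are independent of $N$, and $k$ is fixed. The symbol is $O[\psi]=\sum_lf_l(Z[\psi])B_l[\psi]$.

In a product of averages, terms with coinciding particle labels have weight $O(1/N)$. Deleting $k$ particles from $Z$ changes $f(Z)$ by $O(1/N)$ in $C^1$, so moving $f(Z)$ through an average produces only a remainder $R$. Thus the products used below belong to $\mathcal A$, and their symbols multiply.

**Lemma 4.** *(i) Suppose that $O\in\mathcal A$ and that its symbol vanishes on $\mathcal M$ together with its differential. Then*

$$|\langle\Phi',O\Phi\rangle|\lesssim\|D^{1/2}\Phi'\|\,\|D^{1/2}\Phi\| ,$$

*which we write as $O=\mathcal O(D)$.*

*(ii) Suppose that $O\in\mathcal A$ is built from smooth functions of $Z$ and averages of smoothing one-body operators, and that its symbol vanishes on $\mathcal M$. Then $\|O\Phi\|\lesssim\|D^{1/2}\Phi\|$.*

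*Proof.* Part (ii) is part (i) for $O^\dagger O$. For (i), polarization lets us take $\Phi'=\Phi$, and $R$ already obeys the bound.

A Gaussian integration gives

$$\int M_\sigma OM_\sigma\,d\sigma=\mathbb E\,UOU^\dagger,\qquad U=\prod_je^{i\beta(\theta_j)/N}.$$

Here $\beta$ is a centred Gaussian trigonometric polynomial with variance $N/4$ per mode. Conjugation by $U$ leaves $f_l(Z)$ unchanged. It changes $B_l$ by a term linear in $\beta$, which has mean zero, and by a term of mean norm $O(\|B_l\|_*/N)$. Up to a remainder, we may therefore replace $\langle\Phi,O\Phi\rangle$ by $\int\langle\Phi_\sigma,O\Phi_\sigma\rangle d\sigma$.

Fix $\sigma$, and put $X=X(\sigma)$ and $\delta Z=Z-ze^{iX}$. Expand each $f_l$ to first order in $\delta Z$. Up to a remainder, the resulting operator is a $(k+1)$-body average whose symbol and differential vanish at $\phi_X$. By Lemma 2 it contributes $O(d_X(\Phi_\sigma))$.

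The Taylor error contains two components of $\delta Z$, multiplied by a $C^1$ function of $Z$. Moving one component through $\hat B_l$ bounds its contribution by a constant times $\|\delta Z\,\Phi_\sigma\|_1^2+\|\Phi_\sigma\|_1^2/N$. This is $O(d_X(\Phi_\sigma))$ for two reasons. Lemma 2 applied to $|\delta Z|^2$ controls $\|\delta Z\,\Phi_\sigma\|$. Also, $\delta Z$ commutes with $S_1Q_1$ up to $O(1/N)$, which controls $\|S_1Q_1\delta Z\,\Phi_\sigma\|$. Lemma 3 finishes the proof. ∎

### C. Equation of motion of the soliton

The operator $Z$ does not rotate uniformly, because it also responds to internal vibrations. We correct it as follows. With $Q$ taken at $X=0$, let

$$\tilde\eta=-\frac{i\eta}I-\frac{Q\sin\theta\,\phi}z,\qquad b=|\tilde\eta\rangle\langle\phi|+|\phi\rangle\langle\tilde\eta| .$$

Expand its translates as $b_X=e^{-iXp}be^{iXp}=\sum_le^{-ilX}b^{(l)}$. The operators $b^{(l)}$ are smoothing and decay faster than any power of $l$. Choose a smooth function $f_0$ that equals one near $z$ and vanishes near zero, and define

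$$G=f_0(|Z|)\,\frac Z{|Z|}\Big[1+i\sum_l\Big(\frac Z{|Z|}\Big)^{-l}\,\hat b^{(l)}\Big],\qquad v=\frac{P/N-p_0}I .$$

The operator $G$ is bounded, and $G$ and $G^\dagger$ preserve the form domain of $H$. Near $\mathcal M$ its symbol is $e^{iX}(1+ib_X[\psi])$, where $X=\arg Z[\psi]$.

For a variation $\delta\psi\perp\phi$, the definition of $b$ gives

$$dX+db=\frac2I\operatorname{Re}\langle-i\eta,\delta\psi\rangle .$$

Along the Hamiltonian flow of a functional $F$, that is for $\delta\psi=-iQ\,\partial F/\partial\bar\psi$, this equals $dF(\eta)/I$.

For $F=p$ the flow is translation, and both $dX$ and $dp(\eta)/I$ equal one. Hence $db$ vanishes along $\mathcal M$, and the $X$-dependence of $b_X$ does not contribute to $dG$. The Poisson bracket at $\phi_X$ is therefore

$$\{G,F\}=ie^{iX}\,dF(\eta_X)/I,\qquad \eta_X=\eta(\cdot-X).\tag{9}$$

Next, $i[H,G]$ belongs to $\mathcal A$ and has symbol $\{G,h\}$. To see this, write $H=N\hat B_H+\hat B'$, where $B_H$ is a three-body form with symbol $h$ and $\|B'\|_*\lesssim1$. Then use the Leibniz rule and the identities

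$$N[\hat B,\hat b]=\widehat{\textstyle\sum_i[B,b_i]},\qquad i[H,f(Z)]=\sum_j\big[2(\partial_jf)(p_j-A_j)-i\partial_j^2f\big].$$

Since $dh=0$ on $\mathcal M$, the bracket $\{G,h\}$ vanishes there. By Eqs. (7) and (9), its differential is $ie^{iX}h''(\eta_X,\cdot)/I=ie^{iX}dp/I$. The symbol of $ivG$ has the same value and differential on $\mathcal M$. Lemma 4 now yields

$$i[H,G]=ivG+\mathcal O(D).\tag{10}$$

The operators $H$, $v$ and $D$ commute, so Eq. (10) integrates to

$$e^{iHt}Ge^{-iHt}=e^{ivt}G+t\,\mathcal O(D).\tag{11}$$

We record two more consequences of Lemma 4(ii). First, each of the operators

$$G-Z/z,\qquad G^\dagger-Z^\dagger/z,\qquad |Z|^2-z^2\tag{12}$$

has norm $\lesssim\|D^{1/2}\Phi\|$ on any $\Phi$. Second, let $Y=(G-G^\dagger)/2i$. Equation (9) and $dZ(\eta_X)=z'(0)e^{iX}$ show that the same bound holds for

$$i[-N\operatorname{Re}Z,\,Y]+\kappa(\operatorname{Re}Z)^2/z^2 .\tag{13}$$

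### D. The released soliton

We now prove Theorem 2. Let $E_\lambda$ be the pinned ground-state energy and put $r=\xi+\lambda$. Note that $N^{-1/2}\le\xi\le1$.

*Energy and position.* Take any normalized $\Phi$. Multiply it by the Gaussians $e^{-|Z-\zeta|^2/4\xi^2}$, $\zeta\in\mathbb C$, normalized so that their squares integrate to one. Rotate each piece by $-\arg\zeta$, and use the pieces as trial states.

By the IMS formula, $\langle H\rangle$ increases by $1/(4N\xi^2)$. Moreover,

$$|Z|-\operatorname{Re}(Z\bar\zeta)/|\zeta|\le2\min\{|Z|,\ |Z-\zeta|^2/|Z|\}.$$

The Gaussian average of this quantity is $O(\xi^2)$ where $|Z|\ge z/2$, and $O(\xi)$ elsewhere. The latter region has probability $\lesssim\langle D\rangle_\Phi$ by the bound on (12). Since $1/(N\xi^2)=\lambda N\xi^2=\sqrt\lambda$, we obtain

$$E_\lambda\le\langle H\rangle_\Phi-\lambda N\langle|Z|\rangle_\Phi+C\lambda N\big(\xi^2+\xi\langle D\rangle_\Phi\big).\tag{14}$$

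Choosing a ground state of $H$ for $\Phi$ gives

$$E_\lambda\le E_0-\lambda Nz+C(\sqrt\lambda+\lambda\sqrt N).$$

On the other hand, the bound on (12) gives

$$E_\lambda\ge E_0+W-\lambda Nz-C\lambda\sqrt{N(W+1)} .$$

Together these prove (a). From now on, expectation values without a subscript refer to $\Psi$. Part (a) implies

$$\langle D\rangle\lesssim1/N+\lambda^2\lesssim r^2 .$$

Choosing $\Phi=\Psi$ in Eq. (14) gives $\langle|Z|-\operatorname{Re}Z\rangle\lesssim\xi^2+\xi\langle D\rangle\lesssim r^2$. Since $|Z-|Z||^2=2|Z|(|Z|-\operatorname{Re}Z)$, the bounds on (12) yield

$$\|(Z-z)\Psi\|+\|(G-1)\Psi\|+\|(G^\dagger-1)\Psi\|\lesssim r .\tag{15}$$

*Velocity.* Fix $0<t\le t_*$. The definition of $t_*$ implies

$$t/N\le\xi,\qquad \lambda tr\le\sqrt\lambda,\qquad t\langle D\rangle\lesssim\xi+\sqrt\lambda .\tag{16}$$

Put

$$x=t(v-\kappa\lambda),\qquad F=\frac x{1+x^2},\qquad K=H-\lambda N\operatorname{Re}Z-E_\lambda .$$

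Thus $F$ is a bounded function of $P$, with $|F'|\lesssim t/N$ and $|F''|\lesssim t^2/N^2$. We evaluate $\langle\Psi,i[K,Y]F\Psi\rangle$ in two ways.

First, $ZF(P)=F(P-1)Z$, so

$$[Z+Z^\dagger,F]=F'(P)(Z^\dagger-Z)+O(t^2/N^2).$$

Since $K\Psi=0$, we have $KF\Psi=-\lambda N[\operatorname{Re}Z,F]\Psi$. Equations (15) and (16) give $\|KF\Psi\|\lesssim\lambda tr$ and $\|Y\Psi\|\lesssim r$. Hence

$$|\langle\Psi,i[K,Y]F\Psi\rangle|=|\langle Y\Psi,KF\Psi\rangle|\lesssim\lambda tr^2 .$$

Second, Eq. (10) and $\|[v,G]\|\lesssim1/N$ give

$$i[H,Y]=\tfrac12(G+G^\dagger)v+\mathcal O(D).$$

The operator $F$ commutes with $D$, and $\|vF\|\lesssim1/t+\lambda$. Using Eq. (15) and the bound on (13), we find

$$\langle\Psi,i[K,Y]F\Psi\rangle=\langle(v-\kappa\lambda)F\rangle+O\big(r/t+\lambda r+\langle D\rangle\big).$$

Compare the two evaluations, multiply by $t$, and use Eq. (16) and $\lambda r^2=t_*^{-2}$. The result is

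$$\Big\langle\frac{x^2}{1+x^2}\Big\rangle\lesssim(t/t_*)^2+\xi+\sqrt\lambda=:\epsilon .\tag{17}$$

*Rotation.* Equations (11) and (15) and the bound on (12) give, for every $t\ge0$,

$$\langle Z\rangle_t=z\langle e^{ivt}\rangle+O(r+t\langle D\rangle).\tag{18}$$

For $t\le t_*$, Eq. (17) implies $1-\langle\cos x\rangle\lesssim\epsilon$. Also $\langle|Z|^2\rangle_t=z^2+O(r)$, because $D$ is conserved. With $X_t=\kappa\lambda t$, it follows that

$$\big\langle|Z-ze^{iX_t}|^2\big\rangle_t\lesssim\epsilon .$$

Now define

$$f(\zeta)=f_0(|\zeta|)\big(1-|\langle\phi_{X_t},\phi_{\arg\zeta}\rangle|^2\big).$$

This smooth function satisfies $|f(\zeta)|\lesssim|\zeta-ze^{iX_t}|^2$. On $\mathcal M$, the symbol of $f(Z)$ equals that of the average of $1-|\phi_{X_t}\rangle\langle\phi_{X_t}|$. By Lemma 4(ii), their expectation values at time $t$ differ by $O(r)$, uniformly in $X_t$. This proves (b). The case $t=0$ follows by continuity.

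*Decay.* Let $\lambda\le N^{-1/2}$. Then $r\lesssim\xi$, $N\xi\lesssim t_*$ and $\langle D\rangle\lesssim1/N$. Put $s=t/(NI)$. We may assume $s\le\pi$, since (c) is trivial otherwise.

Up to a phase, $\langle e^{ivt}\rangle$ is the overlap of $\Psi$ with its copy $\Psi'$ rotated by $s$. By Eq. (15), these are approximate eigenvectors of the normal operator $Z$, with eigenvalues $z$ and $ze^{is}$ and errors $O(r)$. Evaluating $\langle\Psi',Z\Psi\rangle$ in both ways gives

$$|1-e^{is}|\,|\langle\Psi',\Psi\rangle|\lesssim r .$$

Thus $|\langle e^{ivt}\rangle|\lesssim Nr/t\lesssim t_*/t$, and Eq. (18) proves (c). ∎

## IV. Discussion and conclusions

The mean-field conclusion of Ref. [8] survives in the quantum theory. By Theorem 1, no state with excess energy $o(N)$ supports a density pattern moving at finite speed. This bound is optimal up to a constant. When $\kappa\ne0$ and $N^{-1/2}\le\lambda\ll1$, the released soliton has $W\lesssim\lambda^2N$ and period $2\pi/(|\kappa|\lambda)\lesssim\sqrt{N/W}$.

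The finite-$N$ conclusion that not even one revolution is possible [10] does not extend to symmetry breaking by a static field. The estimate behind it keeps the momentum at its ground-state value, so that the speed is $O(1/N)$. A static potential shifts the momentum by $\kappa I\lambda N$ and broadens it only by $(\lambda N^2)^{1/4}$. The shift dominates precisely when $\lambda\gg N^{-2/3}$.

For $\lambda\ll N^{-1/2}$, this shift costs a total energy that tends to zero. In the customary order of limits, $N\to\infty$ first and $\lambda\to0$ afterwards, Theorem 2(b) also gives an unbounded number of revolutions, namely any number that is $o(\lambda^{-1/2})$.

The result has definite limits. The scalar interaction is a true contact interaction, but for $a\neq0$ the gauge potential has a fixed, arbitrarily short range. Half-integer total flux is not covered, the constants have not been optimized, and we make no claim about revivals at times of order $N$. The rotation also slows down as $N$ grows, so the system is not a genuine time crystal in the sense of Refs. [2,3].

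Within these limits, both the chiral model and Wilczek's model contain a macroscopic soliton that is prepared without stirring or measurement and completes arbitrarily many revolutions, at a total energy arbitrarily close to that of the ground state.
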